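\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{\textsc{Theorem}}[section]
\newtheorem{lem}[theo]{\textsc{Lemma}}
\newtheorem{pro}[theo]{\textsc{Proposition}}
\newtheorem{cor}[theo]{\textsc{Corollary}}
\newtheorem{defi}[theo]{\textsc{Definition}}
\newenvironment{proof}{\par\noindent\textsl{Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{{\bf \Large A Direct Construction of Crosses and Degenerate Points\\
in the Unstable Obstacle Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small{\bf Abstract}}
We give a short proof of the theorem of Andersson and Weiss that
$$\Delta u=-\chi_{\{u>0\}}$$
has, in the unit disk, a solution with a cross-shaped singularity which fails
to be $C^{1,1}$, and a non-trivial solution with a degenerate point.
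The proof needs no regularization, no monotonicity formula and no
classification of blow-up limits. It also gives the exact leading term at the
cross, and degenerate points of arbitrarily high order.

\medskip
\noindent{\small{\bf AMS Classification:} 35R35, 35J60, 35B65.}\\
{\small{\bf Keywords:} free boundary, unstable obstacle problem, cross,
order of vanishing, Newtonian potential, Pohozaev identity}

\section{Introduction}
This note concerns singular solutions of the unstable obstacle problem
\begin{equation}\label{eq}
\Delta u=-\chi_{\{u>0\}}\quad\hbox{in } B_1\subset\R^2\;,
\end{equation}
which R. Monneau and G.S. Weiss studied in \cite{MW} as a model for solid
combustion. They proved that energy minimizers are regular, and asked whether
other solutions can have crosses or degenerate points.
J. Andersson and G.S. Weiss showed that both occur
\cite[Corollaries 4.2 and 4.4]{AW}. There is a solution outside $C^{1,1}$ whose
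normalized blow-up limits at the origin are all, up to rotation, multiples of
$x_1^2-x_2^2$, and there is a non-trivial solution which vanishes faster than
quadratically.

Their proof (see also the exposition \cite{Pet}) applies Schauder's theorem to a
smoothed equation and passes to the limit. The nature of the singularity is then
found indirectly, from Weiss's monotonicity formula, the classification of
blow-up limits in \cite[Section 5]{MW}, an energy estimate, and the exclusion of
homogeneous solutions. The last step needs care, because such solutions were
later found to exist in the plane \cite[Remark 3.3]{ASW}. That the free
boundary consists of four arcs is a further theorem, see
\cite[Section 7]{MW} and \cite[Theorem A]{ASW}.

We avoid this theory by working with functions that decrease in the angle
$\theta\in[0,\pi/m]$. This one property serves three purposes.
It makes the zero set a null set, so that Schauder's theorem applies to
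(\ref{eq}) itself. For $m=2$ it gives a sign to the contribution of each circle
to the coefficient of $x_1^2-x_2^2$, and the cross can be read off the
Newtonian potential (Corollary \ref{cross}). For large $m$ it places the minimum
of $u$ over each circle on a fixed ray, where a single contour integral bounds
it (Corollary \ref{deg}).

Both conclusions are sharper than those of \cite{AW}. At the cross we obtain
the expansion of $u$ derived formally in \cite[Lemma 9.1]{MW}. At the degenerate
point the order of vanishing is as large as we please, a fact we have not seen
in the literature. The auxiliary existence result for general boundary data,
\cite[Proposition 4.1]{AW}, is neither used nor reproved.

Several ideas are borrowed. From \cite{AW} we keep the use of Schauder's theorem
in a symmetry class, the subtraction of the value at the origin, and the large
multiple of $x_1^2-x_2^2$. Following the quadratic part of $u$ through the
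scales by means of a Newtonian potential is the method of
Andersson, Shahgholian and Weiss \cite{ASW}. The kernel estimate (\ref{grad})
is a variant of the key lemma of Kiselev and \v Sver\'ak \cite{KS}, proved by
symmetrizing and scaling as in Elgindi \cite{El}. Huang, Tong and Zheng
\cite{HTZ} use a fixed point in a class of angularly monotone sets to construct
rotating vortex patches with corners. Lemma \ref{mono} is a classical reflection
argument, and (\ref{poho}) is the Pohozaev identity for a conformal vector field.

\section{Notation}
We identify $\R^2$ with $\C$ and write $z=x_1+ix_2=re^{i\theta}$, so that
$$2\partial_z=\partial_{x_1}-i\partial_{x_2}
=e^{-i\theta}\big(\partial_r-ir^{-1}\partial_\theta\big)\;.$$
The open disk of radius $r$ about $0$ is $B_r$, Lebesgue measure is $\lambda$,
and $u^\pm=\max(\pm u,0)$. Our solutions belong to
$C^1(\overline{B_1})\cap W^{2,p}(B_1)$ for every $p<\infty$ and satisfy
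(\ref{eq}) almost everywhere. We put
$$S(r)=\Big(\int_0^{2\pi}u(re^{i\theta})^2\,d\theta\Big)^{1/2}\;.$$
As in \cite{AW}, $u$ is {\em degenerate of second order} at the origin if
$\liminf_{r\to0}r^{-2}S(r)=0$. Finally, $m\ge2$ is an integer and $\gamma=\pi/m$.

\section{Preliminaries}
For a measurable $f:B_1\to[0,1]$, extended by zero, let
$$Pf(z)=-\frac1{2\pi}\int_{B_1}\log\Big|1-\frac z\zeta\Big|\,f(\zeta)\,
d\lambda(\zeta)\;.$$
This is the Newtonian potential, normalized by $Pf(0)=0$. We recall from
\cite[Lemma 4.1, Theorem 9.9]{GT} that $Pf\in C^1(\C)\cap W^{2,p}_{\rm loc}(\C)$
for all $p<\infty$, and that
\begin{equation}\label{pot}
\Delta Pf=-f\;,\qquad
2\partial_zPf(z)=\frac1{2\pi}\int_{B_1}\frac{f(\zeta)}{\zeta-z}\,d\lambda(\zeta)\;.
\end{equation}
In particular $|\nabla Pf|\le\frac1{2\pi}\int_{B_2}|\zeta|^{-1}d\lambda=2$ on
$\overline{B_1}$.

\begin{defi}[Angular monotonicity]
A function is $m$-monotone if on each circle about the origin it is a
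non-decreasing function of $\cos m\theta$. Equivalently, it is even and
$2\gamma$-periodic in $\theta$, and non-increasing for $0\le\theta\le\gamma$.
\end{defi}

\begin{lem}[Monotonicity of the potential]\label{mono}
If $f$ is $m$-monotone, then so is $Pf$.
\end{lem}
\begin{proof}
Since $P$ commutes with rotations and reflections fixing $0$, $Pf$ is even and
$2\gamma$-periodic in $\theta$. Given $0\le\theta_1<\theta_2\le\gamma$, let
$\beta=(\theta_1+\theta_2)/2$ and let $\sigma$ be the reflection
$\theta\mapsto2\beta-\theta$. In the infinite sector
$W=\{\beta-\gamma<\theta<\beta\}$ we have
$$\cos m\theta-\cos m(2\beta-\theta)=2\sin m\beta\,\sin m(\beta-\theta)>0\;,$$
hence $f\ge f\circ\sigma$. Thus $Pf-(Pf)\circ\sigma$ is superharmonic in $W$.
It vanishes on $\partial W$ by periodicity, and it tends to $0$ at infinity
because $|z-\zeta|/|\sigma z-\zeta|\to1$ uniformly in $\zeta\in B_1$.
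By the minimum principle it is non-negative in $W$. At $\theta=\theta_1$ this says
that $Pf(re^{i\theta_1})\ge Pf(re^{i\theta_2})$.
\end{proof}

\section{Main Results}
Fix $M>0$ and let $h=Mr^m\cos m\theta$. Let $X$ be the set of $m$-monotone
functions $v$ on $\overline{B_1}$ with $v(0)=0$ and Lipschitz constant at most
$2$. It is a non-empty compact convex subset of $C(\overline{B_1})$. By Lemma
\ref{mono},
$$T(v)=P\chi_{\{h+v>0\}}$$
maps $X$ into itself.

For $v\in X$ and $r>0$ the function $h+v$ is {\em strictly} decreasing in
$\theta\in[0,\gamma]$. It therefore has finitely many zeros on each circle, and
$\{h+v=0\}$ is a null set. So if $v_j\to v$ in $X$, then
$\chi_{\{h+v_j>0\}}\to\chi_{\{h+v>0\}}$ almost everywhere. By dominated
convergence $T(v_j)\to T(v)$ pointwise, and by the Lipschitz bound uniformly.
Schauder's theorem \cite[Theorem 11.1]{GT} states that a continuous self-map of a
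non-empty compact convex set in a Banach space has a fixed point.
With $v=T(v)$ and $u=h+v$ we have proved:

\begin{pro}[A Monotone Solution]\label{fix}
For every $m\ge2$ and $M>0$ there is a solution $u$ of (\ref{eq}) such that
$u(0)=0$,
$$u=Mr^m\cos m\theta+P\chi_{\{u>0\}}\;,$$
and the last term is $m$-monotone.
\end{pro}

The two examples correspond to two choices of $m$ and $M$.

\begin{cor}[The Cross]\label{cross}
Equation (\ref{eq}) has a solution with
\begin{equation}\label{asym}
u(x)=\frac1{2\pi}(x_1^2-x_2^2)\log\frac1{|x|}+O(|x|^2)\;.
\end{equation}
It is not $C^{1,1}$ in any neighborhood of the origin, and
\begin{equation}\label{blow}
\frac{u(rx)}{S(r)}\to
\frac{x_1^2-x_2^2}{\|x_1^2-x_2^2\|_{L^2(\partial B_1)}}
\quad\hbox{in }C^1_{\rm loc}(\R^2)\hbox{ as }r\to0\;.
\end{equation}
In $B_1$ the free boundary $\partial\{u>0\}=\{u=0\}$ is the union of four arcs
which are $C^1$ up to the origin and meet there at right angles.
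\end{cor}
\begin{proof}
The constant
$$C_0=\frac1{4\pi}\int_{\C}\Big|\frac1{w^2-1}-\frac{\chi_{\{|w|>1\}}}{w^2}\Big|\,
d\lambda(w)$$
is finite, since the poles at $\pm1$ are simple and the integrand is
$O(|w|^{-4})$ at infinity. Put $C_1=C_0+1$, take $u$ from Proposition \ref{fix}
with $m=2$ and $M=2C_1$, and write $f=\chi_{\{u>0\}}$.

The set $\{\theta\in[0,\pi/2]:u(re^{i\theta})>0\}$ is empty or an interval
starting at $0$. Let $\alpha(r)\in[0,\pi/2]$ be its length. By symmetry in the
two axes,
\begin{equation}\label{A}
A(r):=M+\frac1{4\pi}\int_{|\zeta|>r}\frac{f(\zeta)}{\zeta^2}\,d\lambda(\zeta)
=M+\frac1{2\pi}\int_r^1\sin2\alpha(\rho)\,\frac{d\rho}\rho\;\ge\;M\;.
\end{equation}
Averaging (\ref{pot}) over $\zeta$ and $-\zeta$ gives, for $z\ne0$,
$$\partial_zu=z\Big(M+\frac1{4\pi}\int_{\C}\frac{f(\zeta)}{\zeta^2-z^2}\,
d\lambda(\zeta)\Big)\;.$$
Subtracting $A(r)z$ and substituting $\zeta=zw$, we get
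$|\partial_zu-A(r)z|\le C_0r$. In polar coordinates,
\begin{equation}\label{grad}
|\partial_ru-2Ar\cos2\theta|\le2C_0r\;,\qquad
|\partial_\theta u+2Ar^2\sin2\theta|\le2C_0r^2\;.
\end{equation}
By (\ref{A}) we have $|rA'|\le1$ a.e., and $r^2A\to0$ as $r\to0$. Hence
$|\partial_r(u-Ar^2\cos2\theta)|\le2C_1r$, and integration from the origin yields
\begin{equation}\label{val}
|u-Ar^2\cos2\theta|\le C_1r^2\;.
\end{equation}

Since $A\ge2C_1$, (\ref{val}) shows that $u>0$ at $\theta=0$ and $u<0$ at
$\theta=\pi/2$. So $re^{i\alpha(r)}$ is the unique zero of $u$ on the quarter
circle, and (\ref{val}) at that point reads
\begin{equation}\label{angle}
|\cos2\alpha|\le C_1/A\le1/2\;.
\end{equation}
Thus $\sin2\alpha\ge3/4$, and (\ref{A}) gives
$A(r)\ge M+\frac3{8\pi}\log\frac1r$. It follows that $\alpha(r)\to\pi/4$, and that
$0\le1-\sin2\alpha\le\cos^22\alpha\le C_1^2/A^2$ is integrable on $(0,1)$ with
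respect to $dr/r$. Using (\ref{A}) once more,
$$A(r)=\frac1{2\pi}\log\frac1r+O(1)\;.$$
With (\ref{val}) this proves (\ref{asym}). Since $u(0)=|\nabla u(0)|=0$ and
$u(x)/|x|^2$ is unbounded, $u$ is not $C^{1,1}$ near $0$. By (\ref{grad}) and
(\ref{val}), $u(rx)/(r^2\log\frac1r)\to(x_1^2-x_2^2)/(2\pi)$ in $C^1_{\rm loc}$.
Dividing each side by its norm in $L^2(\partial B_1)$ gives (\ref{blow}).

Finally, at $re^{i\alpha(r)}$ the estimates (\ref{grad}) and (\ref{angle}) give
$|\partial_ru|\le4C_1r$ and $-\partial_\theta u\ge Ar^2/2$. By the implicit
function theorem $\alpha\in C^1(0,1)$ and $|r\alpha'|\le8C_1/A\to0$. So the tangent
$(1+ir\alpha')e^{i\alpha}$ of the arc $r\mapsto re^{i\alpha(r)}$ tends to
$e^{i\pi/4}$ as $r\to0$. The function $u$ changes sign across this arc, and the
other three arcs are its mirror images.
\end{proof}

\begin{cor}[Degenerate Points of High Order]\label{deg}
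For every integer $N\ge3$ there are a solution $u$ of (\ref{eq}) and a constant
$C$ such that $0\in\partial\{u>0\}$ and
$$r^{8N}\le\max_{\partial B_r}|u|\le Cr^N\quad\hbox{for }0<r<1\;.$$
In particular $u$ is non-trivial and degenerate of second order at the origin.
\end{cor}
\begin{proof}
Take $u$ from Proposition \ref{fix} with $m=8N$ and $M=1$. Below, $C$ denotes
constants depending only on $N$. The lower bound holds because
$u(r)-u(re^{i\gamma})\ge2r^m$. If $u$ were non-positive near $0$, it would be
harmonic there with a maximum at $0$, and so would vanish near $0$.
Hence $0\in\partial\{u>0\}$.

For the upper bound let
$$\mu(r)=-u(re^{i\gamma})=-\min_{\partial B_r}u\;.$$
As $u$ is superharmonic and $u(0)=0$, its mean over $\partial B_r$ is
non-positive. Therefore $\mu\ge0$ and, since $|u|=u+2u^-$,
\begin{equation}\label{mean}
\int_0^{2\pi}|u(re^{i\theta})|\,d\theta\le4\pi\mu(r)\;.
\end{equation}

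To estimate $\mu$, note that (\ref{eq}) implies
$4\partial_{\bar z}(\partial_zu)^2=2\Delta u\,\partial_zu=-2\partial_zu^+$.
In other words, the form
$$\omega=4(\partial_zu)^2\,dz-2u^+\,d\bar z$$
is closed. Its coefficients lie in $C(\overline{B_1})\cap W^{1,2}(B_1)$, so
Stokes' theorem applies on the sector $K=\{0<r<1,\ 0<\theta<\gamma\}$. Let
$$F(z)=(z+\epsilon)^{-k}\;,\qquad k=4N-1\;,\qquad0<\epsilon<1\;.$$
On $\overline K$ we have $\psi:=\arg(z+\epsilon)\in[0,\gamma]$, and
$(k+1)\gamma=\pi/2$. Hence
$\Re F'=-k|z+\epsilon|^{-k-1}\cos((k+1)\psi)\le0$. Since
$d(F\omega)=F'\,dz\wedge\omega=4iF'u^+\,dx_1\wedge dx_2$, we obtain
\begin{equation}\label{poho}
\Im\oint_{\partial K}F\omega=4\int_Ku^+\,\Re F'\,d\lambda\le0\;.
\end{equation}

We evaluate the left side, using that $\partial_\theta u=0$ on both straight
sides of $K$ by symmetry. On the side $\theta=0$ the form $F\omega$ is real and
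contributes nothing. On the circular arc $|F|\le1$, so this part is bounded
independently of $\epsilon$. On the side $\theta=\gamma$ we have $u^+=0$ and
$\omega=e^{-i\gamma}\mu'(r)^2\,dr$. This side is run through towards the origin,
so it contributes
$$\int_0^1\frac{\sin(k\psi+\gamma)}{|re^{i\gamma}+\epsilon|^{k}}\,\mu'(r)^2\,dr
\;\ge\;\frac{\sin\gamma}{(2\epsilon)^k}\int_0^\epsilon\mu'(r)^2\,dr\;,$$
where we used $\gamma\le k\psi+\gamma\le\pi/2$. Thus (\ref{poho}) and the
Cauchy--Schwarz inequality give
$$\mu(\epsilon)^2\le\epsilon\int_0^\epsilon\mu'(r)^2\,dr
\le C\epsilon^{k+1}=C\epsilon^{4N}\quad\hbox{for }0<\epsilon<1\;.$$

Last, $u$ has Lipschitz constant at most $L=m+2$, so
$H=\max_{\partial B_r}|u|\le L$, and $|u(re^{i\theta})|\ge H/2$ on a
$\theta$-interval of length $H/L$. By (\ref{mean}),
$H^2\le8\pi L\mu(r)\le Cr^{2N}$.
\end{proof}

\section{Open Questions}
By Soave and Terracini \cite[Theorem 1.2]{ST}, a non-trivial solution of
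(\ref{eq}) cannot vanish to infinite order, while Corollary \ref{deg} shows that
the finite orders have no common bound. We do not know which orders occur.
The question from \cite{AW} about the shape of a degenerate singularity is also
not settled here. For our examples it depends on the sign of $u$ along one ray:
$\{u>0\}$ forms an asterisk with $m$ connected arms near the origin exactly when
$u(r)>0$ for all small $r>0$.

\end{document}
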